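# The Bayesian level set posterior recovers the topology of inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Level set priors are used for inclusion detection because the number and topology of the inclusions need not be specified in advance. We prove that the posterior distribution recovers them. The prior is the indicator of the positive set of a fixed, sufficiently smooth Matérn-type field, with no smoothing of the threshold and no rescaling. The result holds in dimensions two and three for a class of nonlinear problems with interior data, including quantitative photoacoustic tomography. In the small noise limit, a posterior sample is isotopic to the true inclusion with probability tending to one, and its boundary converges together with its normal and curvature. We also find the exact order of the posterior spread. The proof treats the likelihood as a Gaussian multiplicative chaos and shows that the posterior forces the level set function to be steep along the whole interface.

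## 1. Introduction

In many inverse problems the unknown coefficient takes one value in a background medium and another in a collection of inclusions. One wants to know how many inclusions there are, whether they have holes, and where their boundaries lie. The level set method [19] represents the inclusions as the positive set of a function and so leaves these questions to the data. Its Bayesian version, due to Iglesias, Lu and Stuart [10], places a Gaussian prior on that function.

The resulting posterior is well posed, and the method has many extensions and applications; see for example [4, 10, 23]. Dunbar et al. [3] showed that its samples have finite perimeter, and observed numerically that it learns the true perimeter. Nearly optimal or optimal contraction rates are known for priors on a parametrized boundary [13, 20], but there the topology is prescribed.

The work closest to ours is that of Afkham, Knudsen, Rasmussen and Tarvainen [1]. Building on [5, 15, 16], they prove $L^2$-consistency for star-shaped priors and for a rescaled level set prior in which a continuous ramp replaces the Heaviside function. They also identify the obstacle to treating the original prior. The level set map is unstable where the gradient of the level set function is small near its zero set, and it is unclear how to control that event.

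Even an optimal $L^2$-rate would leave the topology undetermined. At noise level $n^{-1/2}$, an extra inclusion of volume $o(1/n)$ cannot be detected, so tests alone cannot exclude it. In mixture models, consistent density estimation can indeed coexist with an inconsistent number of components [14].

This paper makes the following contributions.

- We prove **topological consistency** of the unmodified two-phase level set prior (Theorem 3.1). The posterior concentrates on sets isotopic to the truth. Their boundaries converge at polynomial rates in Hausdorff distance, perimeter and curvature.
- We show that the posterior removes the obstacle found in [1]. The gradient of the level set function diverges at an explicit rate, uniformly on its zero set.
- For a prior with reproducing kernel Hilbert space $H^\delta$, the misclassified volume is at most of order $n^{-(2\delta-1)/(2\delta+2d-3)}$. This is the classical exponent for boundaries of smoothness $\delta-\frac12$ [12]. It is also the exact order of the posterior spread (Theorem 5.1).
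- We verify our conditions for the photoacoustic problem of [1] in two and three dimensions.

The main idea is to add a multiple $t$ of the true level set function to a suitably normalized sample. This shrinks the misclassified region, so by Kahane's inequality [11] it increases the expected logarithm of the integrated likelihood. If the gradient of the sample nearly vanishes somewhere on the interface, the gain is at least of order $t\log(1/t)$, while the cost under the prior is of order $t$.

The Gaussian interpolation we use is standard in spin glass theory [17] and is related to Verdú's formula for mismatched estimation [22]. Deducing positivity from regularity and a divergent integral is familiar from nonlinear elasticity [9].

Section 2 describes the model. Section 3 states the main theorem and reduces it to a local model, which Section 4 analyzes. Section 5 treats the posterior spread, Section 6 treats photoacoustic tomography, and Section 7 concludes. Auxiliary Gaussian estimates are proved in the appendices.

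Throughout, $D\subset\mathbb R^d$ is a bounded smooth domain, $d\in\{2,3\}$ and $m=d-1$. We write $|\cdot|$ for Lebesgue measure, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(D)$. Constants $c,C>0$ may change from line to line and never depend on $n$. Estimates are asserted for all sufficiently large $n$.

## 2. The Bayesian level set method

Let $L^2_\Lambda(D)=\{\gamma\in L^2(D):\Lambda^{-1}\le\gamma\le\Lambda\}$, and fix distinct $\kappa_1,\kappa_2\in[\Lambda^{-1},\Lambda]$. For $\theta\in C(\overline D)$ put
$$A(\theta)=\{x\in D:\theta(x)>0\},\qquad \Phi(\theta)=\kappa_1\mathbf 1_{A(\theta)}+\kappa_2\mathbf 1_{D\setminus A(\theta)}.$$
Given a continuous forward map $\mathcal G:L^2_\Lambda(D)\to L^2(D)$, we observe
$$Y=\mathcal G(\Phi(\theta))+n^{-1/2}\xi ,$$
where $\xi$ is white noise on $L^2(D)$. The law of $Y$ is $P_\theta$.

The data are generated by a fixed $\theta_0$. Convergence in probability and the symbols $o_P,O_P$ refer to $P_0=P_{\theta_0}$. We write
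$$A_0=A(\theta_0),\quad \gamma_0=\Phi(\theta_0),\quad \Delta(\theta)=A(\theta)\triangle A_0,\quad v_\theta=\mathcal G(\Phi(\theta))-\mathcal G(\gamma_0).$$
For a prior $\Pi$ on $C(\overline D)$, the posterior is $\Pi(B|Y)=Z(B)/Z(C(\overline D))$, where under $P_0$
$$Z(B)=\int_BL\,d\Pi,\qquad L(\theta)=\frac{dP_\theta}{dP_0}=\exp\Big(\sqrt n\,\xi(v_\theta)-\frac n2\|v_\theta\|^2\Big);$$
see [1, Section 2].

Our prior is centred Gaussian with reproducing kernel Hilbert space $\mathcal H$. For $f\in\mathcal H$, let $I_f(\theta)\sim N(0,\|f\|_{\mathcal H}^2)$ be the Paley–Wiener integral. The Cameron–Martin formula [7, Section 2.6] gives, for Borel sets $B$ and Borel functions $F\ge0$,
$$\int_{B\cap\{I_f\le r\}}F(\theta+f)\,d\Pi(\theta)\le e^{r+\|f\|_{\mathcal H}^2/2}\int_{B+f}F\,d\Pi. \tag{1}$$

## 3. Topological consistency

**Condition 1 (prior).** $\Pi$ is a centred Gaussian measure on $C(\overline D)$, and $\mathcal H=H^\delta(D)$ with equivalent norms for some $\delta\ge4d-\frac72$.

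Whittle–Matérn fields and the periodic series of [1], restricted to $D$, are examples. Since $\Phi(\lambda\theta)=\Phi(\theta)$ for $\lambda>0$, rescaling the field would not change the prior on inclusions.

**Condition 2 (truth).** $\theta_0\in\mathcal H$, $\theta_0<0$ on $\partial D$, the set $\Gamma=\{\theta_0=0\}$ is nonempty, and $\nabla\theta_0\ne0$ on $\Gamma$.

Every nonempty open set $A_0\Subset D$ with smooth boundary arises in this way.

**Condition 3 (forward map).** There are a measurable function $a$ with $0<a_-\le|a|\le a_+<\infty$, an exponent $\lambda_0\in(0,1)$, and a bounded linear map $K:L^2(D)\to C^{\lambda_0}(\overline D)$ such that for every $\theta$
$$v_\theta=a\,(\mathbf 1_{A(\theta)}-\mathbf 1_{A_0})+R_\theta,\qquad \|R_\theta\|\le C|\Delta(\theta)|,\qquad \|R_\theta\|_\infty\le\|Kv_\theta\|_\infty .$$

Thus $\mathcal G$ acts as a multiplication up to a nonlinear remainder of lower order. Image segmentation is the case $R_\theta=0$.

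Put $\alpha=\delta-d/2\ge7m/2$, and fix a non-integer $b\in(\alpha-\frac12,\alpha)$. Then $b>3$ and $\theta_0\in C^b(\overline D)$.

Follow the flow lines of a smooth vector field transversal to $\Gamma$. For small $\rho>0$, the implicit function theorem gives a $C^b$ diffeomorphism
$$\Psi:\Gamma\times[-\rho,\rho]\to\{|\theta_0|\le\rho\}\subset D,\qquad \Psi(x,0)=x,\quad\theta_0(\Psi(x,y))=y .$$
We write $\theta(x,y)$ for $\theta(\Psi(x,y))$, and call $\{x\}\times[-\rho,\rho]$ the fibre over $x$. The Jacobian of $\Psi$ is bounded above and below.

The relevant scales are
$$h=n^{-1/(\alpha+3m/2)},\qquad N=h^{-m},\qquad s=\sqrt N,\qquad \varepsilon=\frac Nn=n^{-\frac{2\delta-1}{2\delta+2d-3}}.$$
They satisfy $s\varepsilon=h^\alpha$, $n\varepsilon h^m=1$ and, by Condition 1, $\varepsilon\le N^{-4}$.

**Theorem 3.1.** *Under Conditions 1–3 there is $C$ such that the posterior probability of the following event tends to one in $P_0$-probability.*

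1. *$A(\theta)$ is the image of $A_0$ under a $C^b$ diffeomorphism of $\overline D$ that is isotopic to the identity.*
2. *The zero set of $\theta$ is a graph $\{\Psi(x,u_\theta(x)):x\in\Gamma\}$, and*
$$|A(\theta)\triangle A_0|\le C\varepsilon,\qquad \|u_\theta\|_{C^k(\Gamma)}\le C\varepsilon^{\frac{b-k}{b+m}}\quad\text{for all integers }0\le k<b.$$
3. *$C^{-1}s\le|\nabla\theta|\le Cs$ on the zero set of $\theta$.*

In particular, the posterior is consistent for the number of inclusions and for every Betti number. The cases $k=0,1,2$ give rates for the Hausdorff distance, the perimeter and the curvature. The coefficient $\Phi(\theta)$ contracts to $\gamma_0$ in $L^2(D)$ at rate $\sqrt\varepsilon$.

The proof is given in Section 3.4, using the next three lemmas and Proposition 4.1.

### 3.1 Regular level set functions

We use the Gagliardo–Nirenberg inequality on $\Gamma$,
$$\|f\|_{C^k}\le C\|f\|_{L^1}^{\frac{b-k}{b+m}}\|f\|_{C^b}^{\frac{k+m}{b+m}},\qquad 0\le k<b. \tag{2}$$
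Set
$$\omega=\varepsilon^{b/(b+m)},\qquad w=\omega\log n,\qquad T=\{|\theta_0|<w\}.$$
Then $\omega=\varepsilon N^q$ with $q=(\alpha+m/2)/(b+m)<1$. Together with $\varepsilon=h^{\alpha+m/2}\le N^{-4}$, this gives
$$\varepsilon\ll w\ll h,\qquad nw=o(N^2),\qquad nw\sqrt\varepsilon\to0,\qquad n\varepsilon^2\to0,\qquad N\varepsilon^{1/d}\to0. \tag{3}$$

Let $\sigma=\operatorname{sgn}\theta_0$, and let $g_\theta(x)=s^{-1}\partial_y\theta(x,0)$ be the normalized slope across $\Gamma$. Define
$$\Theta(M)=\{\theta:\ \|\theta\|_{C^b(\overline D)}\le Ms,\ \ \|\theta\|_{L^1(\Gamma)}\le Ms\varepsilon,\ \ \sigma\theta\ge-Ms\varepsilon^{1/d}\text{ on }\overline D\},$$
$$\mathcal R(M,\eta)=\{\theta\in\Theta(M):\ g_\theta\ge\eta\text{ on }\Gamma,\ \ \sigma\theta>0\text{ on }\overline D\setminus T\}.$$
Note that $\Theta(M)+\Theta(M')\subset\Theta(M+M')$. Tests will confine the posterior to $\Theta(M)$. The main work is to pass from $\Theta$ to $\mathcal R$.

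**Lemma 3.2.** *Fix $M,\eta>0$. There are $\rho_1,C>0$ such that the following holds.*

*(i) If $\theta\in\Theta(M)$ and $g_\theta\ge\eta$, then $\partial_y\theta\ge\eta s/2$ for $|y|\le\rho_1$. In this range each fibre contains exactly one zero $u_\theta(x)$, and $|u_\theta|<w$, $\|u_\theta\|_{L^1}\le C\varepsilon$, $\|u_\theta\|_{C^b}\le C$.*

*(ii) Every $\theta\in\mathcal R(M,\eta)$ has properties 1–3 of Theorem 3.1. Moreover $\Delta(\theta)\subset T$, $\|R_\theta\|\le C\varepsilon$ and $\|v_\theta\|+\|R_\theta\|_\infty\le C\sqrt\varepsilon$.*

*Proof.* (i) The slope bound follows from $|\partial_y^2\theta|\le Cs$. By (2), $|\theta(x,0)|\le Cs\omega$. Hence the zero exists and
$$|u_\theta(x)|\le\frac{2|\theta(x,0)|}{\eta s}\le C\omega<w .$$
The first inequality gives the $L^1$ bound. The implicit function theorem applied to $\theta/s$ gives the $C^b$ bound.

(ii) There are no zeros outside $T$, so properties 2 and 3 follow from (i) and (2). Take $\chi\in C_c^\infty(-\rho,\rho)$ with $\chi(0)=1$. The maps
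$$(x,y)\mapsto(x,y+\lambda\chi(y)u_\theta(x)),\qquad 0\le\lambda\le1,$$
extended by the identity, form an isotopy that carries $A_0$ to $A(\theta)$. The remaining bounds follow from $|\Delta(\theta)|\le C\varepsilon$ and Condition 3. ∎

### 3.2 Small ball estimate

For measurable $Q\subset D$ let $f_Q=-a\sigma\mathbf 1_Q$, so that $v_\theta=f_{\Delta(\theta)}+R_\theta$. The *local model* discards the remainder and all data outside $T$:
$$L^\flat(\theta)=\exp\Big(\sqrt n\,\xi(f_{\Delta(\theta)\cap T})-\frac n2\|f_{\Delta(\theta)\cap T}\|^2\Big),\qquad Z^\flat(B)=\int_BL^\flat\,d\Pi .$$

**Lemma 3.3.** *There are $M_0,C_0$ such that, with probability tending to one, both $Z(\mathcal R(M_0,\frac12))$ and $Z^\flat(\mathcal R(M_0,\frac12))$ are at least $e^{-C_0N}$.*

*Proof.* Let $S=\{\theta':\|\theta'\|_{L^\infty(\Gamma)}\le s\varepsilon,\ \|\theta'\|_{C^b}\le r_0\}$ with $r_0$ large. Lemma A.1(i),(ii) and the Gaussian correlation inequality [18] give $\Pi(S)\ge e^{-CN}$. Since $S$ is symmetric, the set $B=s\theta_0+S$ satisfies
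$$\Pi(B)\ge e^{-N\|\theta_0\|_{\mathcal H}^2/2}\,\Pi(S)\ge e^{-CN}.$$

For $\theta'\in S$ we have $|\theta'|\le s\varepsilon+C|\theta_0|$ on $\overline D$. Each $\theta\in B$ therefore satisfies $\sigma\theta\ge(s-C)|\theta_0|-s\varepsilon$ and $g_\theta=1+O(1/s)$. Thus $B\subset\mathcal R(M_0,\frac12)$ for some $M_0$, and $n\|v_\theta\|^2\le CN$ on $B$.

By Jensen's inequality, $\log(Z(B)/\Pi(B))$ is at least $-CN$ plus a centred Gaussian variable of variance at most $CN$. The same holds for $Z^\flat$. ∎

### 3.3 Tests

**Lemma 3.4.** *There is $M$ such that $\Theta^*=\{\theta\in\Theta(M):\|R_\theta\|_\infty\le M\sqrt\varepsilon\}$ satisfies $\Pi(\Theta^*|Y)\to1$ in probability.*

*Proof.* We use the argument of [5]. For any test $\phi$,
$$E_0[(1-\phi)Z(B)]=\int_BE_\theta(1-\phi)\,d\Pi .$$
By Lemma 3.3, we may discard $B$ if $E_0\phi\to0$ and the right side is at most $e^{-(C_0+1)N}$.

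Taking $\phi=0$ and using Lemma A.1(i),(iii), we may assume that
$$\|\theta\|_{C^b}\le M_1s,\qquad\min_i\|\theta|_\Gamma-X_i\|_\infty\le3s\varepsilon, \tag{4}$$
where $\{X_i\}\subset C(\Gamma)$ is a deterministic family of at most $e^{CN}$ functions.

*The remainder.* Write $(Kf)(x)=\langle f,k_x\rangle$. The map $x\mapsto k_x$ is Hölder continuous into $L^2(D)$. Hence $\sup_x|\xi(k_x)|$ has Gaussian tails, by the theorems of Dudley and Borell [7, Chapter 2]. Reject when
$$\sup_x|\langle Y-\mathcal G(\gamma_0),k_x\rangle|>M\sqrt\varepsilon/2 .$$
Against the alternative $\|Kv_\theta\|_\infty>M\sqrt\varepsilon$, both errors are at most $Ce^{-cM^2N}$. So we may assume $\|R_\theta\|_\infty\le M\sqrt\varepsilon\le a_-/2$.

*Misclassified sets.* If $Q\subset\Delta(\theta)$, the last bound gives $\langle v_\theta,f_Q\rangle\ge\|f_Q\|^2/2$. The test that rejects when $\langle Y-\mathcal G(\gamma_0),f_Q\rangle>\|f_Q\|^2/4$ then has both errors at most $e^{-na_-^2|Q|/32}$. A union bound yields the following statement.

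$(*)$ For any deterministic family of at most $e^{CN}$ sets there is $M_2$ such that we may assume $\Delta(\theta)$ contains no member of volume at least $M_2\varepsilon$.

*The trace on $\Gamma$.* By (4), $|\partial_y\theta|\le M_3s$. Consider the sets
$$Q_i=\{(x,y):\ yX_i(x)<0,\ \ M_3s|y|<|X_i(x)|-3s\varepsilon\}.$$
For the minimizing index in (4) we have $Q_i\subset\Delta(\theta)$. Choosing $M_3\ge M_1/\rho$, we also have $|Q_i|\ge cs^{-1}\|\theta\|_{L^1(\Gamma)}-C\varepsilon$. Thus $(*)$ gives $\|\theta\|_{L^1(\Gamma)}\le Ms\varepsilon$ for large $M$.

*The sign.* Suppose $\sigma\theta<-Ms\varepsilon^{1/d}$ at some point. Both phases have $C^1$ boundary, and $\theta$ is $CM_1s$-Lipschitz. So $\Delta(\theta)$ contains a ball of radius $c(M/M_1)\varepsilon^{1/d}$. For large $M$, this is excluded by $(*)$, applied to the polynomially many balls in $D$ whose centres lie in $\varepsilon^{1/d}\mathbb Z^d$ and whose radii lie in $\varepsilon^{1/d}\mathbb N$. ∎

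### 3.4 Reduction to the local model

We need the following comparison lemma, proved in Appendix B.

Let $\nu$ be a finite nonzero measure. Consider Gaussian fields $W(p)=\xi'(F(p))$, where $\xi'$ is white noise on a separable Hilbert space and $F$ is bounded and measurable. If $V$ is the covariance of $W$, set
$$\mathsf Z=\int e^{W(p)-V(p,p)/2}\,d\nu(p).$$
Brackets $\langle\cdot\rangle$ with a single argument denote the average over independent samples $p_1,p_2,\dots$ from the corresponding normalized random measure. Given two independent fields $W_0,W_1$, the subscript $\lambda\in[0,1]$ refers to $W_\lambda=\sqrt{1-\lambda}\,W_0+\sqrt\lambda\,W_1$.

**Lemma 3.5.**

*(i)* $\displaystyle E\log\mathsf Z_1-E\log\mathsf Z_0=\frac12\int_0^1E\langle(V_0-V_1)(p_1,p_2)\rangle_\lambda\,d\lambda$.

*(ii) For bounded $f\ge0$,* $E\langle f(p_1)\rangle_1\le e^{2\|V_1-V_0\|_\infty}E\langle f(p_1)\rangle_0$.

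*(iii)* $\operatorname{Var}(\log\mathsf Z)\le\sup_pV(p,p)$.

*Proof of Theorem 3.1.* Take $M$ from Lemma 3.4 and $\mathcal R=\mathcal R(M',\eta)$ from Proposition 4.1 below, and put $B=\Theta^*\setminus\mathcal R$. The proposition gives $Z^\flat(B)/Z^\flat(\mathcal R)\to0$ in probability. By Lemmas 3.2 and 3.4, it suffices to prove the same for $Z$.

Define $L^T$ and $Z^T$ as $L$ and $Z$, with $v_\theta\mathbf 1_T$ in place of $v_\theta$. On $B\cup\mathcal R$ we have $\|R_\theta\|_\infty\le C\sqrt\varepsilon$. The covariances of the Gaussian fields in $L^T$ and $L^\flat$ therefore differ there by at most $Cnw\sqrt\varepsilon$, which tends to zero by (3). Lemma 3.5(ii) gives
$$E_0\frac{Z^T(B)}{Z^T(B\cup\mathcal R)}\le2E_0\frac{Z^\flat(B)}{Z^\flat(B\cup\mathcal R)}\to0 .$$

Now condition on the noise in $T$. The conditional mean of $Z(B)$ is $Z^T(B)$, so $Z(B)=O_P(Z^T(B))$.

For $\theta\in\mathcal R$ we have $v_\theta=R_\theta$ outside $T$. By Jensen's inequality, $\log(Z(\mathcal R)/Z^T(\mathcal R))$ is at least $-Cn\varepsilon^2$ plus a conditionally centred Gaussian variable of variance at most $Cn\varepsilon^2$. By (3), $Z(\mathcal R)\ge(1-o_P(1))Z^T(\mathcal R)$. Hence $Z(B)/Z(\mathcal R)\to0$ in probability. ∎

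## 4. The local model

**Proposition 4.1.** *For every $M$ there are $M'$ and $\eta>0$ such that, with $\mathcal R=\mathcal R(M',\eta)$,*
$$Z^\flat(\Theta(M)\setminus\mathcal R)=o_P(Z^\flat(\mathcal R)).$$

*Proof.* Combine Lemmas 4.2 and 4.3 below. ∎

We always take $M'\ge\max(M+1,M_0)$ and $\eta\le\frac12$. By Lemma 3.3 and Markov's inequality, a nonnegative random variable with mean at most $e^{-(C_0+1)N}$ is then $o_P(Z^\flat(\mathcal R))$. We call such variables *negligible*. Since $E_0L^\flat=1$, this applies to the integral of $L^\flat$, or of a translate of it, over any event of prior probability at most $e^{-(C_0+1)N}$.

### 4.1 Steepness along the interface

**Lemma 4.2.** *For every $M$ there are $M'$ and $\eta>0$ such that*
$$Z^\flat\big(\{\theta\in\Theta(M):\min\nolimits_\Gamma g_\theta<\eta\}\big)=o_P\big(Z^\flat(\mathcal R(M',\eta))\big).$$

*Proof.* We choose $t\in(0,\frac12)$ at the end and set $\eta=t/16$. Constants in this proof may depend on $M$ but **not on $t$**. The threshold for $n$ may depend on $t$.

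**Step 1: fixing the slope.** For $\theta\in\Theta(M)$ and $y>0$ we have $\theta(x,y)-\theta(x,-y)\ge-2Ms\varepsilon^{1/d}$. Taylor's formula with $y=\varepsilon^{1/(2d)}$ gives $g_\theta\ge-C\varepsilon^{1/(2d)}\ge-\eta$.

The function $g_\theta-\min g_\theta$ belongs to
$$\mathcal F=\{g\in C^2(\Gamma):\ \min g=0,\ \|g\|_{C^2}\le C\},$$
which has a finite $\eta$-net in the supremum norm. It therefore suffices to treat, for a fixed $g\in\mathcal F$, the set
$$U=\{\theta\in\Theta(M):\|g_\theta-g\|_\infty\le2\eta\}.$$

If $g(x_0)=0$, then $g(x)\le C|x-x_0|^2$. Since $m\le2$,
$$\int_\Gamma\frac{dx}{g(x)+t}\ge c\int_0^c\frac{r^{m-1}\,dr}{Cr^2+t}\ge c\log\frac1t. \tag{5}$$

**Step 2: enlarging $U$ to a product set.** Apply Lemma A.2 with $\ell=h$. It gives
$$\theta=\theta^\perp+\psi_z,\qquad\psi_z=\sum_{j\le J}z_j\psi_j,\qquad J\le CN,$$
where $z$ is standard Gaussian and independent of $\theta^\perp$. Let
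$$\mathcal E=\Big\{z:\sum_j(|z_j|-1)_+^2\le C_1N\Big\},$$
with $C_1$ so large that $\Pr(z\notin\mathcal E)\le e^{-(C_0+1)N}$.

On $\mathcal E$ we have $\max|z_j|\le Cs$ and $\sum|z_j|\le CN$. Consequently
$$\|\psi_z\|_{C^b}\le Csh^{\alpha-b}=o(s),\qquad\|\psi_z\|_{L^1(\Gamma)}\le Cs\varepsilon,\qquad\|\psi_z\|_\infty\le Csh^\alpha\le Cs\varepsilon^{1/d}.$$
In particular $\pm\psi_z\in\Theta(C_2)$ for some $C_2$. The set
$$\mathcal B=\{(\theta^\perp,z):\ \theta^\perp\in\Theta(M+C_2),\ \ \|g_{\theta^\perp}-g\|_\infty\le3\eta,\ \ z\in\mathcal E\}$$
therefore contains $\{\theta\in U,\ z\in\mathcal E\}$. On $\mathcal B$,
$$|s^{-1}\partial_y\theta(x,y)-g(x)|\le t/4\qquad\text{for }|y|<w. \tag{6}$$

Fix $M'\ge M+2C_2+\|\theta_0\|_{C^b}$. Then $\theta+\tau s\theta_0\in\Theta(M')$ on $\mathcal B$ for all $\tau\in[0,1]$. Let $\nu$ be the law of $(\theta^\perp,z)$ restricted to $\mathcal B$, and define
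$$Z_\tau=\int L^\flat(\theta+\tau s\theta_0)\,d\nu .$$
Then $Z^\flat(U)$ is at most $Z_0$ plus a negligible term. We may assume $\nu\ne0$.

**Step 3: steepening decreases the covariance.** The Gaussian field in $Z_\tau$ has covariance
$$V_\tau(\theta,\theta')=n\int_{\Delta(\theta+\tau s\theta_0)\cap\Delta(\theta'+\tau s\theta_0)\cap T}a^2 .$$
The set $\Delta(\theta+\tau s\theta_0)$ shrinks as $\tau$ grows. Hence $V_0\ge V_t\ge V_{2t}$, and Lemma 3.5(i) gives
$$E\log Z_0\le E\log Z_t. \tag{7}$$
This step uses no regularity of the zero set of $\theta$.

Next we bound $V_t-V_{2t}$ from below. Write $X(x)=\theta(x,0)$, and let $\tau\in\{t,2t\}$. By Lemma 3.2(i) and (6), the fibre of $\Delta(\theta+\tau s\theta_0)\cap T$ over $x$ is the interval between $0$ and $-X(x)/(sk)$, for some $k$ with $|k-g(x)-\tau|\le t/4$.

For two functions $\theta,\theta'$, set $X\sqcap X'=\min(|X|,|X'|)\mathbf 1_{XX'>0}$. When $\tau$ passes from $t$ to $2t$, the intersection of their two intervals loses length at least
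$$\frac{X\sqcap X'}s\Big(\frac1{g+5t/4}-\frac1{g+7t/4}\Big)\ge\frac{t\,(X\sqcap X')}{8s(g+t)^2}.$$
Therefore
$$(V_t-V_{2t})(\theta,\theta')\ge\frac{cnt}s\int_\Gamma\frac{(X\sqcap X')(x)}{(g(x)+t)^2}\,dx. \tag{8}$$

**Step 4: the interface fluctuates locally.** Let $W_\lambda$ interpolate between independent fields with covariances $V_t$ and $V_{2t}$. Let $\Gamma_j=\Gamma\cap B(x_j,h)$, where $x_j$ is the centre of $\psi_j$. We claim that
$$E\big\langle\mathbf 1\{|X(x)|>c(g(x)+t)h^\alpha\}\big\rangle_\lambda\ge\tfrac12\qquad\text{for all }j,\ x\in\Gamma_j,\ \lambda\in[0,1]. \tag{9}$$

Fix $j$ and $x\in\Gamma_j$, and put $\varrho=(g(x)+t)/(1+\|g\|_\infty)\le1$. We have
$$X(x)=c_\psi h^\alpha(z_j-z^*),$$
where $z^*$ depends only on $\theta^\perp$. When the other coordinates are fixed, the values of $z_j$ allowed in $\mathcal B$ form an interval $[-r,r]$ with $r\ge1$. Let
$$\mathcal I=[z^*-\varrho,z^*+\varrho]\cap[-r,r].$$
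Define $\pi:\mathcal B\to\mathcal B$ by replacing $z_j$ with the midpoint of $\mathcal I$ when $z_j\in\mathcal I$, and leaving the point unchanged otherwise.

The map $\pi$ changes $\theta$ by at most $c_\psi\varrho h^\alpha$. Since $w\ll h$, within $T$ it affects only the fibres over $\Gamma\cap B(x_j,3h)$. On these fibres $\theta+\tau s\theta_0$ has slope at least $s(g(x)+t)/2$ for $\tau\in\{t,2t\}$, by (6) and the continuity of $g$. Its zero thus moves by at most $Ch^\alpha/s=C\varepsilon$, and the misclassified volume in $T$ that is affected is at most $C\varepsilon h^m=C/n$.

It follows that the covariances of $W_\lambda$ and $W_\lambda\circ\pi$ differ by at most a constant $C_3$.

For the field $W_\lambda\circ\pi$, the random weight is constant in $z_j\in\mathcal I$. Given the other coordinates and the event $z_j\in\mathcal I$, the variable $z_j$ is therefore a standard Gaussian restricted to $\mathcal I$.

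For $\beta\le\frac14$, the window $\{|z_j-z^*|\le\beta\varrho\}\cap[-r,r]$ has conditional probability at most $7\beta$. To see this, suppose by symmetry that $z^*\ge0$, and translate the window by $-2k\beta\varrho$ for integers $0\le k\le1/(4\beta)$. The translates have disjoint interiors. Each point moves to the left and stays above $-1$. So the translates lie in $\mathcal I$, and the Gaussian density at each translated point is at least $e^{-1/2}$ times its original value. The conditional probability is thus at most $4e^{1/2}\beta\le7\beta$.

Lemma 3.5(ii) now gives
$$E\langle\mathbf 1\{|X(x)|\le c_\psi\beta\varrho h^\alpha\}\rangle_\lambda\le7e^{2C_3}\beta .$$
A small constant $\beta$ proves (9).

**Step 5: the gain in likelihood.** Let $y=c(g(x)+t)h^\alpha$ be the threshold in (9). By independence of the two samples and Jensen's inequality,
$$E\langle(X\sqcap X')(x)\rangle_\lambda\ge y\,E\big[\langle\mathbf 1_{X(x)>y}\rangle_\lambda^2+\langle\mathbf 1_{X(x)<-y}\rangle_\lambda^2\big]\ge\frac y8 .$$
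Insert this in (8) and use $nh^\alpha/s=N$. The balls $B(x_j,4h)$ cover $\Gamma$, and $g+t$ varies by at most a factor two on each of them. With (5) we obtain
$$E\langle V_t-V_{2t}\rangle_\lambda\ge cNt\sum_j\int_{\Gamma_j}\frac{dx}{g+t}\ge cNt\log\frac1t .$$

By Lemma 3.5(i) and (7), $E\log Z_0\le E\log Z_{2t}-c_1Nt\log(1/t)$. Both logarithms have variance at most $Cnw=o(N^2)$, by Lemma 3.5(iii) and (3). Hence
$$\log Z_0\le\log Z_{2t}-c_1Nt\log(1/t)+o_P(N). \tag{10}$$

**Step 6: the cost under the prior.** On $\mathcal B$, the function $\tilde\theta=\theta+2ts\theta_0$ belongs to $\mathcal R=\mathcal R(M',\eta)$. Indeed $g_{\tilde\theta}\ge7t/4\ge\eta$, so Lemma 3.2(i) gives the correct sign where $w\le|\theta_0|\le\rho_1$. Where $|\theta_0|\ge\rho_1$,
$$\sigma\tilde\theta\ge2ts\rho_1-M's\varepsilon^{1/d}>0 .$$

Choose $C_4$ with $\Pi(I_{\theta_0}>C_4s)\le e^{-(C_0+1)N}$. This event contributes a negligible term to $Z_{2t}$. On its complement, apply (1) with $f=2ts\theta_0$ and $B=\mathcal R-f$. This gives
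$$Z_{2t}\le\big(e^{C_5tN}+o_P(1)\big)Z^\flat(\mathcal R). \tag{11}$$

Finally, fix $t$ so small that $c_1\log(1/t)\ge C_5+1$. Then (10) and (11) yield $Z_0\le e^{-tN+o_P(N)}Z^\flat(\mathcal R)$. ∎

### 4.2 Absence of spurious inclusions

It remains to exclude small components and holes away from $\Gamma$. These are shallow, so a small translation of $\theta$ removes them, and there are many such translations.

**Lemma 4.3.** *Let $0<\eta\le\frac12$, $M'\ge\max(M+1,M_0)$ and $\mathcal R=\mathcal R(M',\eta)$. Then $S=\{\theta\in\Theta(M):g_\theta\ge\eta\}\setminus\mathcal R$ satisfies $Z^\flat(S)=o_P(Z^\flat(\mathcal R))$.*

*Proof.* Take $\rho_1$ from Lemma 3.2 for $(M,\eta)$, and put
$$F=\{|\theta_0|\ge\rho_1\},\qquad e(\theta)=\min_F\sigma\theta,\qquad\zeta=Ms\varepsilon^{1/d}.$$
For $\theta\in S$, the sign condition in $\mathcal R$ can fail only in $F$. Hence $e(\theta)\in[-\zeta,0]$.

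Choose $\varphi\in C^\infty(\overline D)$ with $\sigma\varphi\ge0$, $\varphi=\sigma$ on $F$, and $\varphi=0$ on $\{|\theta_0|\le\rho_1/2\}$. Let $k_n=\lfloor1/(s\zeta)\rfloor$, which tends to infinity by (3).

For $1\le k\le k_n$, translation by $2k\zeta\varphi$ maps $S$ into $\mathcal R$ and leaves $L^\flat$ unchanged. The images are disjoint, since $e$ takes values in $[(2k-1)\zeta,2k\zeta]$ on the $k$th one.

For large $C_6$, the event $\{I_\varphi>C_6s\}$ contributes a negligible term. Off this event $I_{2k\zeta\varphi}\le2C_6$, and also $\|2k\zeta\varphi\|_{\mathcal H}\le C/s$. Summing (1) over $k$ gives
$$k_n\,Z^\flat(S\cap\{I_\varphi\le C_6s\})\le C\,Z^\flat(\mathcal R).\qquad∎$$

## 5. Posterior spread

The rate $\varepsilon$ cannot be improved, even when the centre is chosen after seeing the data. The proof uses an upper bound on prior mass, in the spirit of [2].

**Theorem 5.1.** *Under Conditions 1–3 there is $\beta>0$ such that*
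$$\sup_{A\subset D\text{ Borel}}\Pi\big(|A(\theta)\triangle A|\le\beta\varepsilon\,\big|\,Y\big)\to0\quad\text{in }P_0\text{-probability}.$$

*Proof.* Let $\mathcal R$ be as in the proof of Theorem 3.1, so that $\Pi(\mathcal R|Y)\to1$. Put $B_A=\{\theta\in\mathcal R:|A(\theta)\triangle A|\le\beta\varepsilon\}$. Apply Lemma A.2 with $\ell=h/k$ for a large constant $k$, so that $J\asymp k^mN$.

Suppose $\theta,\theta'\in B_A$ have the same component $\theta^\perp$. On the fibres of $T$ over $\Gamma\cap B(x_j,\ell/2)$, their difference is the constant $c_\psi\ell^\alpha(z_j-z_j')$. There we have $|u_\theta-u_{\theta'}|\ge c\ell^\alpha|z_j-z'_j|/s$. Since $|A(\theta)\triangle A(\theta')|\le2\beta\varepsilon$,
$$\sum_j|z_j-z_j'|\le C\beta s\varepsilon\,\ell^{-\alpha-m}\le C\beta k^\alpha J .$$
A ball of radius $rJ$ for the $1$-norm on $\mathbb R^J$ has volume at most $(2er)^J$. Conditioning on $\theta^\perp$ therefore gives $\Pi(B_A)\le e^{-J}$ for all $A$, if $\beta=ck^{-\alpha}$ with $c$ small.

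By the Cauchy–Schwarz inequality, $Z(B_A)^2\le e^{-J}\int_{\mathcal R}L^2\,d\Pi$. On $\mathcal R$ we have $E_0L^2=e^{n\|v_\theta\|^2}\le e^{CN}$. For large $k$ it follows that $\sup_AZ(B_A)=o_P(e^{-C_0N})$, and Lemma 3.3 completes the proof. ∎

As a consequence, let $\hat A$ be any estimator with $|\hat A\triangle A_0|=O_P(\varepsilon)$, such as a posterior sample. Consider a credible ball around $\hat A$ in the symmetric difference metric, of a fixed level in $(0,1)$. Its radius is $O_P(\varepsilon)$, and is at least $\beta\varepsilon$ with probability tending to one. After inflation by any diverging factor, it covers $A_0$ with probability tending to one.

## 6. Quantitative photoacoustic tomography

As in [1, Section 5], let $U_\gamma$ solve
$$-\nabla\cdot\mu\nabla U_\gamma+\gamma U_\gamma=0\ \text{ in }D,\qquad U_\gamma=f\ \text{ on }\partial D,$$
and set $\mathcal G(\gamma)=\gamma U_\gamma$. The known diffusion coefficient $\mu$ is measurable, and $f\in H^{3/2}(\partial D)$. Both are bounded above and below by positive constants.

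**Theorem 6.1.** *This forward map satisfies Condition 3. Hence, under Conditions 1 and 2, Theorems 3.1 and 5.1 hold for quantitative photoacoustic tomography in dimensions two and three.*

*Proof.* By [1, Lemmas 5.1 and 5.2] and their proofs, $\mathcal G$ is continuous and $U_0=U_{\gamma_0}$ is bounded above and below by positive constants. For $\gamma=\Phi(\theta)$,
$$v_\theta=(\gamma-\gamma_0)U_0+\gamma(U_\gamma-U_0).$$
We take $a=(\kappa_1-\kappa_2)U_0$ and $R_\theta=\gamma(U_\gamma-U_0)$.

For $0\le\gamma\le\Lambda$, let $K_\gamma$ be the inverse of $-\nabla\cdot\mu\nabla+\gamma$ with zero Dirichlet data. Since $d\le3$, these operators are uniformly bounded from $L^2(D)$ to $C^{\lambda_0}(\overline D)$ for some $\lambda_0>0$ [6, Theorems 8.16 and 8.29]. They are self-adjoint, so by duality they are also uniformly bounded from $L^1(D)$ to $L^2(D)$.

Subtracting the equations for $U_\gamma$ and $U_0$ in two ways gives
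$$U_\gamma-U_0=-K_\gamma\big((\gamma-\gamma_0)U_0\big)=-K_0v_\theta ,$$
where $K_0$ is the operator with zero absorption. The first expression gives $\|R_\theta\|\le C|\Delta(\theta)|$. The second gives $\|R_\theta\|_\infty\le\|Kv_\theta\|_\infty$ with $K=\Lambda K_0$. ∎

For this problem, [1, Theorem 4.6] gives the $L^2$-rate $n^{-\delta/(2\delta+3d)}$ for the smoothed and rescaled prior. The unmodified prior contracts at the faster rate $n^{-(\delta-1/2)/(2\delta+2d-3)}$.

## 7. Conclusions

For problems with interior data, the Bayesian level set method recovers the number, topology and geometry of smooth inclusions without any modification of the prior. No lower bound on the gradient has to be built into the prior, because the posterior produces one. The level set function itself diverges, while its zero set converges.

Our results concern a fixed truth with two known phase values, and we have not optimized the lower bound on $\delta$. The restriction $d\le3$ is essential to estimate (5). The proof does not cover smoothing forward maps, such as those of X-ray or impedance tomography, for which steepening need not decrease the covariance of the log-likelihood. Topological consistency for those problems, for several thresholds, and for interfaces with corners is left open.

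## Appendix A. Estimates for the prior

**Lemma A.1.** *Under Conditions 1 and 2:*

*(i) $\Pi(\|\theta\|_{C^b}>r)\le Ce^{-cr^2}$ for all $r>0$.*

*(ii) $\Pi(\|\theta\|_{L^\infty(\Gamma)}\le h^\alpha)\ge e^{-CN}$.*

*(iii) For every $C'$ there are $C''$ and at most $e^{C''N}$ functions $X_i\in C(\Gamma)$ such that $\Pi(\min_i\|\theta|_\Gamma-X_i\|_\infty>3h^\alpha)\le e^{-C'N}$.*

*Proof.* Take a sufficiently smooth, compactly supported orthonormal wavelet basis $(\chi_{jk})_{j\ge0,k}$ of $L^2(\mathbb R^d)$. Let
$$\tilde\theta=C_*\sum2^{-j\delta}\zeta_{jk}\chi_{jk}|_D,$$
where the $\zeta_{jk}$ are independent standard Gaussians and the sum runs over the wavelets meeting $D$. Its reproducing kernel Hilbert space is $H^\delta(D)$. For large $C_*$ its covariance dominates that of $\Pi$. By Anderson's inequality, $\Pi(B)\ge\Pr(\tilde\theta\in B)$ for closed symmetric convex $B\subset C(\overline D)$.

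(i) Almost surely $\max_k|\zeta_{jk}|=O(\sqrt{j+1})$, so $\tilde\theta\in C^b$. Hence $\Pi(C^b)=1$, and Fernique's theorem gives the tail bound.

(ii) At level $j$, at most $C2^{jm}$ wavelets meet $\Gamma$. Their contribution on $\Gamma$ is at most $C2^{-j\alpha}\max_k|\zeta_{jk}|$. For these wavelets impose
$$|\zeta_{jk}|\le2^{-(j_0-j)(\alpha+1)}\quad(j\le j_0),\qquad|\zeta_{jk}|\le2^{(j-j_0)\alpha/2}\quad(j>j_0).$$
On this event $\|\tilde\theta\|_{L^\infty(\Gamma)}\le C2^{-j_0\alpha}$. Its negative log-probability is at most
$$C\sum_{j\le j_0}2^{jm}(1+j_0-j)+C\sum_{j>j_0}2^{jm}\exp(-2^{(j-j_0)\alpha}/2)\le C2^{j_0m}.$$
Take $2^{-j_0}$ comparable to a small multiple of $h$.

(iii) We use [21, Theorem 2.1]. Suppose a centred Gaussian element of a separable Banach space satisfies $\Pr(\|X\|<r)\ge e^{-L}$, and let $C>1$ satisfy $e^{-CL}<\frac12$. Then a set of probability at least $1-e^{-CL}$ can be covered by $e^{6CL}$ balls of radius $3r$. Apply this to $\theta|_\Gamma$ with $r=h^\alpha$, using the estimate just proved. ∎

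Fix a smooth function $0\le\psi\le1$ that equals one on $B(0,1)$ and has compact support in $B(0,2)$.

**Lemma A.2.** *There is $c_\psi>0$ with the following property for all small $\ell$. Let $x_1,\dots,x_J$ be a maximal $4\ell$-separated subset of $\Gamma$, so that $J\asymp\ell^{-m}$, and let $\psi_j=c_\psi\ell^\alpha\psi((\cdot-x_j)/\ell)$. On an enlarged probability space, $\theta\sim\Pi$ can be written as $\theta^\perp+\sum_jz_j\psi_j$, where $z\sim N(0,\mathrm{Id}_J)$ is independent of $\theta^\perp$.*

*Proof.* The supports are disjoint, so for integers $k\ge0$
$$\Big\|\sum_jr_j\psi_j\Big\|_{H^k}^2\le Cc_\psi^2\ell^{2\alpha+d-2k}\sum_jr_j^2 .$$
By interpolation this also holds for $k=\delta$, where the power of $\ell$ vanishes. For small $c_\psi$, the Gram matrix $G$ of the $\psi_j$ in $\mathcal H$ thus satisfies $G\le\mathrm{Id}$.

Put $z_j=I_{\psi_j}(\theta)+z_j'$, where $z'\sim N(0,\mathrm{Id}-G)$ is independent of $\theta$. Then $z$ is standard Gaussian and $E[z_j\theta(x)]=\psi_j(x)$. Hence $\theta-\sum_jz_j\psi_j$ is uncorrelated with $z$. They are jointly Gaussian, so they are independent. ∎

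## Appendix B. Proof of Lemma 3.5

The covariances are bounded, so $\mathsf Z_\lambda$ and $\mathsf Z_\lambda^{-1}$ have all moments by Jensen's inequality. This justifies the differentiations below for $0<\lambda<1$, and gives continuity at the endpoints.

Write $\dot V_{il}=(V_1-V_0)(p_i,p_l)$ and $\dot W=\partial_\lambda W_\lambda$. We have $E[\dot W(p)W_\lambda(p')]=\frac12(V_1-V_0)(p,p')$. For bounded $F=F(p_1,\dots,p_k)$ and $i\le k$, Gaussian integration by parts [17, Section 1.2] gives
$$E\langle F\,\dot W(p_i)\rangle_\lambda=\frac12E\Big\langle F\Big(\sum_{l\le k}\dot V_{il}-k\dot V_{i,k+1}\Big)\Big\rangle_\lambda .$$
The derivative of the exponent at $p_i$ is $H_i=\dot W(p_i)-\dot V_{ii}/2$. The diagonal terms cancel, and we obtain
$$\frac d{d\lambda}E\log\mathsf Z_\lambda=E\langle H_1\rangle_\lambda=-\frac12E\langle\dot V_{12}\rangle_\lambda,$$
$$\frac d{d\lambda}E\langle f(p_1)\rangle_\lambda=E\langle f(p_1)(H_1-H_2)\rangle_\lambda=E\langle f(p_1)(\dot V_{23}-\dot V_{12})\rangle_\lambda .$$
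The first identity gives (i). The second, with Grönwall's inequality, gives (ii).

Finally, $\log\mathsf Z$ is a Lipschitz function of the underlying white noise, with constant $\sup_pV(p,p)^{1/2}$. So (iii) follows from the Gaussian Poincaré inequality. ∎
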